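\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Hom}{Hom}
\def\z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bd{\partial}
\def\du{\sqcup}
\def\sym#1#2{\langle #1, #2\rangle}

\title{The cost of bounding a gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how many tetrahedra are needed to fill
a standard surface of genus $g$ carrying a flat connection with finite abelian gauge group $A$.
When $\log|A|\le g$ the answer is $g+g\log|A|/\log g$.
The lower bound comes from the support of the Dijkgraaf-Witten state sum, and it
holds for almost every connection which bounds.
For an arbitrary finite group $G$ we show that $O(g+|G|^6)$ tetrahedra suffice.
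\end{abstract}

\tableofcontents

\section{Introduction}

Some quantum invariants of a manifold $X$ are computed on a manifold which $X$ bounds.
The best known example is the Witten-Reshetikhin-Turaev invariant, which appears in
Walker's universal state sum \cite{W} as a 4-dimensional sum over a filling of $X$.
Each term of that sum has one factor per cell, so one would like to know how small a filling can be.

Gromov \cite{Gr} conjectured that a null-bordant manifold of bounded geometry has a filling
of bounded geometry whose volume is linear in its own.
Costantino and Thurston \cite{CT} proved a quadratic bound on the number of simplices for 3-manifolds.
Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} proved the volume bound $O(V^{1+\epsilon})$ in all dimensions.
(See also \cite{MW,Lim}.)
We know of no superlinear lower bound for Gromov's problem.
Counting does not give one, because fillings of linear size already outnumber the manifolds to be filled.

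This paper treats the version of the problem in which $X$ carries a flat connection with finite gauge group $G$,
the background field of Dijkgraaf-Witten theory \cite{DW}, and the connection must extend over the filling.
The question is how the size of the filling depends on $G$.
For surfaces and abelian groups we find the exact order of growth.
For arbitrary finite groups we show that the dependence on $G$ disappears once the genus exceeds a fixed power of $|G|$.
The abelian answer shows that some power is needed.
(See Section \ref{s-cost}.)

These results fall short of deciding Gromov's conjecture.
The lower bounds use the gauge field in an essential way, and they say nothing new about the trivial group.

The lower bound is a counting argument in the style of Shannon.
It works because the Dijkgraaf-Witten vector of a 3-manifold has small support, so that each filling serves few connections.
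The upper bounds are constructions.
The abelian one is a 3-dimensional version of a table look-up method due to Lupanov and Pippenger (see \cite{Pi}).
Patel, Markov and Hayes \cite{PMH} used the same pair of ideas for linear reversible circuits.
The construction for general groups uses two commuting copies of the group, as in the mitotic groups of
Baumslag, Dyer and Heller \cite{BDH}.

\section{The cost of a filling}
\label{s-cost}

\subsection{The formula}

All manifolds are compact and oriented.
A triangulation is a decomposition into simplices with faces glued in pairs; it need not be a simplicial complex.
Logarithms are to base 2, and implied constants are absolute unless stated otherwise.

A {\it $G$-field} is a principal bundle for a discrete group $G$.
Let $S$ be a closed triangulated surface with a $G$-field $\rho$.
A {\it filling} of $(S,\rho)$ is a triangulated 3-manifold $Y$, with boundary identified with the triangulated surface $S$,
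over which $\rho$ extends.
If a filling exists we say that $\rho$ {\it bounds}, and we define $\cost(S,\rho)$ to be the least number
of tetrahedra in a filling.

Fix triangulations of a disk $D$, an annulus $R$, and a torus with two holes $P$,
in which every boundary circle has three edges.
The {\it standard surface} of genus $g$ is the chain
\[
	\Sigma_g = D\cup P\cup R\cup P\cup\cdots\cup R\cup P\cup D
\]
with $g$ copies of $P$.
It has $O(g)$ triangles.
Let $\cost(G,g)$ be the maximum of $\cost(\Sigma_g,\rho)$ over all $G$-fields $\rho$ which bound.

\begin{thm}\label{t-ab}
There are constants $c,C>0$ with the following property.
For every $g\ge2$ and every finite abelian group $A$ with $\log|A|\le g$,
\[
	c\left(g+\frac{g\log|A|}{\log g}\right)\;\le\;\cost(A,g)\;\le\; C\left(g+\frac{g\log|A|}{\log g}\right).
\]
The lower bound holds for $\cost(\Sigma_g,\rho)$ for all but a fraction $|A|^{-g/4}$ of the $A$-fields $\rho$ which bound.
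\end{thm}

\begin{thm}\label{t-gen}
There is a constant $C$ such that, for every finite group $G$ and every $g\ge 2$,
\[
	\cost(G,g)\le C\,(g+|G|^6).
\]
\end{thm}

The proofs are in Section \ref{s-proof}.
The rest of this section supplies two ingredients.
The special cases in Section \ref{s-special} can be read first.

\subsection{Blocks}

Let $\Gamma$ be any discrete group.
Then $\Omega_2(B\Gamma)=H_2(\Gamma;\z)$, and any triangulation of the boundary of a 3-manifold extends over the interior.
So a $\Gamma$-field on a triangulated surface bounds if and only if its class in $H_2(\Gamma;\z)$ is zero.

Suppose that a filling has been chosen for such a field.
Every homomorphism $\Gamma\to G$ turns it into a filling of a $G$-field, with the same number of tetrahedra.
Thus an identity which holds in $H_2(\Gamma;\z)$ can be used, for any $G$, at a cost independent of $G$.
We call the chosen filling a {\it block}.

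We will also use collars.
If $S$ has $N$ triangles, then $S\times I$ has a triangulation with $O(N)$ tetrahedra
which is $S$ at one end and either $S$ or its barycentric subdivision at the other.
(Cone the sides of each prism from their centers, and then cone the prism.)

\subsection{The Dijkgraaf-Witten vector}

Let $A$ be finite abelian, and let $Y$ be a 3-manifold whose boundary $S$ is connected of genus $g$.
The untwisted Dijkgraaf-Witten state sum assigns to $Y$ a function $Z(Y)$ on $H^1(S;A)$.
Up to normalization, $Z(Y)(\rho)$ counts the extensions of $\rho$ over $Y$.
Its support is therefore the image of $H^1(Y;A)$.
The next lemma is the usual ``half lives, half dies'' principle.

\begin{lem}\label{l-half}
The support of $Z(Y)$ has at most $|A|^g$ elements.
\end{lem}
\begin{proof}
Both sides are multiplicative in $A$, so we may take $A=\z/n$.
Let $L$ be the support.
If $x,y\in L$, then $x\cup y$ extends over $Y$ and hence vanishes on $[S]$.
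So $L\subset L^\perp$ for the intersection pairing on $H^1(S;\z/n)\cong(\z/n)^{2g}$.
This pairing is perfect, so $|L|\,|L^\perp|=n^{2g}$.
\end{proof}

\section{Special cases}
\label{s-special}

\subsection{The linear range}

By Theorem \ref{t-gen}, $\cost(G,g)=O(g)$ uniformly over all finite groups with $|G|\le g^{1/6}$.
Now consider a family of pairs $(A,g)$ with $A$ abelian and $\log|A|\le g$.
By Theorem \ref{t-ab}, the cost is linear in $g$ on this family if and only if $|A|$ is bounded by a fixed power of $g$.

\subsection{Copies of the toric code}

For $A=(\z/2)^g$ the cost has order $g^2/\log g$.
The group has exponent 2, so this growth is not caused by holonomies of large order.

\subsection{Cyclic groups}

For $A=\z/n$ every field bounds, since $H_2(A;\z)=0$.
If $g\le n\le 2^g$, the cost has order $g\log n/\log g$.
This is less, by a factor of $\log g$, than the number of bits needed to describe the field.

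\subsection{Other triangulations}

Let $S$ be any connected triangulated surface with $N$ triangles and genus $g\ge2$.
The proof of the lower bound in Theorem \ref{t-ab} applies to $S$ without change.
In the other direction, Proposition \ref{p-flip} gives
\[
	\cost(S,\rho)\le\cost(G,g)+O(N\log N).
\]
Suppose that $g\ge N/10$ and $(\log N)^2\le\log|A|\le g$.
Then the largest cost of a bounding $A$-field on $S$ has order $N\log|A|/\log N$, whichever triangulation $S$ is.

\subsection{Higher dimensions}

Let $n\ge3$ and $1\le m\le g$, and triangulate $M=\Sigma_g\times T^{n-2}$ with $O(g)$ simplices.
(Constants here depend on $n$.)
Let $z_1,\ldots,z_{n-2}\in H^1(M;\F_2)$ be the classes of the circle factors.
A field $\rho\in H^1(\Sigma_g;\F_2^m)$, together with the $z_i$, gives a $(\z/2)^{m+n-2}$-field on $M$.
This field bounds if $\rho$ does.

Suppose that the $z_i$ extend over an $(n{+}1)$-manifold $W$ with boundary $M$.
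If the pullbacks of $x,y\in H^1(\Sigma_g;\F_2)$ also extend, then
\[
	(x\cup y)[\Sigma_g]=(x\cup y\cup z_1\cup\cdots\cup z_{n-2})[M]=0 .
\]
So $W$ serves at most $2^{gm}$ fields $\rho$.
There are $t^{O(t)}$ triangulated fillings of $M$ with at most $t$ simplices of top dimension.
The argument of \ref{ss-lower} now shows that some of these bounding fields need at least $c\,gm/\log g$ simplices.

\subsection{Special linear groups}

The second term in Theorem \ref{t-gen} cannot be dropped even for perfect groups.
Fix $n,g\ge2$.
We claim that $\cost(SL_n(\F_p),g)\to\infty$ as the prime $p$ grows.

For $p\ge5$ the group $G=SL_n(\F_p)$ has trivial Schur multiplier, so every field bounds.
By the Frobenius character formula there are at least $|G|^{2g-1}$ homomorphisms $\pi_1\Sigma_g\to G$.
This number is asymptotic to $p^d$, where $d=(2g-1)(n^2-1)$.
Only finitely many fillings have a given size.
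So it suffices to show that a fixed connected $Y$ serves only $O(p^{d-1})$ homomorphisms.

The complex variety $X=\Hom(\pi_1\Sigma_g,SL_n)$ is irreducible of dimension $d$ \cite{RBC}.
Suppose that restriction from $\Hom(\pi_1Y,SL_n)$ had dense image in $X$.
By generic smoothness, the map $H^1(Y;\mathfrak{sl}_n)\to H^1(\Sigma_g;\mathfrak{sl}_n)$ would be onto
at some representation which is irreducible on $\Sigma_g$.
The target is nonzero and carries the nondegenerate cup product form of \cite{Go}.
The image is isotropic, as in Lemma \ref{l-half}, which is a contradiction.

So the image lies in a proper closed subvariety of $X$ defined over $\mathbb{Q}$.
For large $p$ the containment persists modulo $p$, and the subvariety has $O(p^{d-1})$ points over $\F_p$.

\section{Proofs}
\label{s-proof}

We first prove the two halves of Theorem \ref{t-ab} and then prove Theorem \ref{t-gen}.

For abelian $A$ we write
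\[
	A=\bigoplus_{i=1}^r(\z/n_i)\,x_i,\qquad 2\le n_r\mid n_{r-1}\mid\cdots\mid n_1 .
\]
Note that $r\le\log|A|\le g$.
We have $H_2(A;\z)=\Lambda^2A$.
This is the direct sum, over $j<i$, of cyclic groups of order $n_i$ generated by $x_j\wedge x_i$.
A field on $\Sigma_g$ is given by its holonomies $a_l,b_l$ on the $g$ handles, and its class is $\sum_l a_l\wedge b_l$.

\subsection{The lower bound}
\label{ss-lower}

Let $N$ be the number of triangles of the surface.
Then $N\ge g$, and every filling has at least $N/4$ tetrahedra.
This gives the first term of the lower bound, and it settles the case of trivial $A$.
Assume from now on that $A$ is nontrivial.

First we count fields.
For fixed $(a_l)$, the map $(b_l)\mapsto\sum a_l\wedge b_l$ is a homomorphism to $\Lambda^2A$.
So at least $|A|^{2g}/|\Lambda^2A|$ fields bound.
Since
\[
	|\Lambda^2A|\le\prod_{j<i}\sqrt{n_jn_i}=|A|^{(r-1)/2}\le|A|^{g/2},
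\]
this number is at least $|A|^{3g/2}$.

Next we count fillings.
A filling with $u$ tetrahedra is specified by a pairing of its $4u$ faces together with the $N\le4u$ triangles of the surface,
and by one of six gluing maps for each pair.
There are at most $(48u)^{4u}$ such data.
Hence at most $(48t)^{5t}$ fillings have $t$ or fewer tetrahedra.

By Lemma \ref{l-half}, each filling serves at most $|A|^g$ fields.
Among the bounding fields, the fraction with cost at most $t\ge1$ is therefore at most
\[
	(48t)^{5t}\,|A|^{-g/2}.
\]
Put $L=g\log|A|$ and $t=\lfloor L/(20\log(48L))\rfloor$.
If $t=0$ the fraction is zero.
Otherwise $5t\log(48t)\le L/4$, and the fraction is at most $|A|^{-g/4}$.
Since $L\le g^2$, we have $\log(48L)\le8\log g$.
So all other bounding fields cost at least $L/(160\log g)$.
Together with the bound $g/4$, this proves the lower bound in Theorem \ref{t-ab}.

\subsection{Abelian gauge groups}

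Put $B=g+g\log|A|/\log g$.
Fix a triangulated torus $T$, obtained from the product of two three-edge circles by cutting each square along a diagonal.
Let the {\it symbol} $\sym ab$ denote $T$ with holonomies $a$ and $b$.

We begin by breaking the surface into symbols.
Start with a collar on $\Sigma_g$.
The annuli $R$ are separating, so the holonomy around them is trivial.
Along each of them attach a fixed triangulated ball with boundary $D\cup R\cup D$.
The new boundary consists of $g$ copies of $D\cup P\cup D$.
A block for $\Gamma=\z^2$ converts the $l$-th copy into $\sym{a_l}{b_l}$.
So far we have used $O(g)$ tetrahedra.

Consider the following {\it moves} on a disjoint union of symbols.
\begin{align*}
	\sym a{b+b'}&\;\leftrightarrow\;\sym ab\du\sym a{b'}, &
	\sym{a+a'}b&\;\leftrightarrow\;\sym ab\du\sym{a'}b,\\
	\sym ab&\;\leftrightarrow\;\sym b{-a}, &
	\sym aa,\ \sym a0,\ \sym0a&\;\leftrightarrow\;\emptyset .
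\end{align*}
Each comes from an identity in $\Lambda^2\z^3$, so each is performed by attaching one block.
The components of a disjoint union are not ordered, so bringing two symbols together costs nothing.
Two moves take $\sym{2a}b$ to $\sym a{2b}$ or back.

It remains to reach the empty set in $O(B)$ moves.
This is clear if $A$ is trivial, so assume it is not.

\begin{lem}\label{l-sort}
Let $\sym{a_l}{b_l}$ be a list of at most $g$ symbols, and write $a_l=\sum_i\alpha_{li}x_i$ with $0\le\alpha_{li}<n_i$.
Then $O(B)$ moves convert the list into
\[
	\bigsqcup_{i=1}^r\Big\langle x_i,\ \sum_l\alpha_{li}b_l\Big\rangle .
\]
\end{lem}
\begin{proof}
A {\it digit} is a pair $u=(i,j)$ with $0\le j<\lceil\log n_i\rceil$.
Its value is $e_u=2^jx_i$.
There are $m\le2\log|A|$ digits.
For a set $E$ of digits, let $e_E$ be the sum of their values.
The binary expansions of the $\alpha_{li}$ give sets $E_l$ with $a_l=e_{E_l}$.

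Let $s=\lfloor\log g\rfloor$, and divide the digits into $k\le1+m/s$ parts of size at most $s$.
For each part $I$ and each subset $E\subset I$, create a symbol $\sym{e_E}0$, called a {\it register}.
There are at most $k2^s\le kg$ registers.
A symbol $\sym{e_E}b$ can be added into its register in one move.

Split each $\sym{a_l}{b_l}$ into the $k$ symbols $\sym{e_{E_l\cap I}}{b_l}$, and add these into their registers.
This takes at most $2kg$ moves.

Now go through the registers with $|E|\ge2$ in order of decreasing $|E|$.
Choose $u\in E$, split $\sym{e_E}b$ into $\sym{e_{E\setminus u}}b\du\sym{e_u}b$, and add the two pieces into their registers.
This takes three moves per register.
For each digit $u$, it preserves the sum of the second entries of the registers with $u\in E$.
After deleting the registers with $E=\emptyset$, we are left with one symbol
\[
	\Big\langle e_u,\ \sum_{l\,:\,u\in E_l}b_l\Big\rangle
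\]
for each digit $u$.

Finally, for each $i$ and for $j$ decreasing to 1, replace $\sym{2^jx_i}b$ by $\sym{2^{j-1}x_i}{2b}$ and add it into the next register.
This takes $O(m)$ moves and produces the stated list.
The total number of moves is $O(kg+m)=O(B)$.
\end{proof}

Apply the lemma to our $g$ symbols, obtaining symbols $\sym{x_i}{c_i}$.
Write $c_i=u_i+w_i$, where $u_i=\sum_{j<i}\gamma_{ij}x_j$ with $0\le\gamma_{ij}<n_j$, and $w_i$ is in the span of $x_i,\ldots,x_r$.
Split off $\sym{x_i}{u_i}$ and replace it by $\sym{u_i}{-x_i}$.

Since $r\le g$, we can apply the lemma a second time, to the symbols $\sym{u_i}{-x_i}$.
They become the symbols $\sym{x_j}{-\sum_{i>j}\gamma_{ij}x_i}$.
Merging these with the $\sym{x_j}{w_j}$ gives
\[
	\bigsqcup_{j=1}^r\Big\langle x_j,\ \sum_{i\ge j}\delta_{ji}x_i\Big\rangle
\]
for some integers $\delta_{ji}$.

The moves preserve the class in $\Lambda^2A$, and that class is zero.
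By the description of $\Lambda^2A$ above, $n_i$ divides $\delta_{ji}$ for $i>j$.
So the $j$-th symbol is $\sym{x_j}{\delta x_j}$, where we may take $0\le\delta<n_j$.

To remove a symbol $\sym y{\delta y}$, write $\delta=4\delta'+\epsilon$ with $0\le\epsilon\le3$.
Split off and delete $\epsilon$ copies of $\sym yy$.
Then move a factor of 2 to the left, turning $\sym y{4\delta'y}$ into $\sym{2y}{\delta'(2y)}$.
This has the same form as before, with $\delta$ replaced by $\lfloor\delta/4\rfloor$.
After $O(\log n_j)$ rounds the second entry is zero and the symbol can be deleted.
Summing over $j$ gives $O(\log|A|)=O(g)$ moves.
This completes the proof of Theorem \ref{t-ab}.

\subsection{General gauge groups}

Let $K=|G|$.
The holonomy around a separating curve need no longer be trivial, so the surface cannot be broken into tori.
The proof has three steps.
We rearrange the handles into short closed ``necklaces'' of few kinds.
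We show that $K$ copies of any necklace bound at linear cost.
Then we fill what is left over by a crude polynomial bound.

\medskip

Here is the first step.
Let $U=P\cup R$.
Put base points on the boundary circles of $P$ and $R$, and join them by an arc running along $U$.
The group $F=\pi_1U$ is free on generators $h,a,b$, which we choose so that the two ends of $U$ represent $h$ and $h[a,b]$.
A $G$-field on $U$, trivialized along the arc, is a triple $(h,a,b)\in G^3$.

Regard this triple as a directed edge from $h$ to $h[a,b]$.
We obtain a directed graph with $K$ vertices and $K^3$ edges.
A closed walk $w$ in this graph determines a closed surface with a $G$-field, the {\it necklace} $\mathcal N(w)$.
It is made by gluing copies of $U$ cyclically, matching the trivializations at the base points.

A field on $\Sigma_g$ gives a closed walk of length $g$ starting at $1\in G$.
Take a collar on $\Sigma_g$, and attach a ball with boundary $D\cup R\cup D$ along the two end disks.
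The new boundary is the necklace of this walk.

Suppose that two of the annuli $R$ in a union of necklaces lie over the same vertex $h$.
We can {\it splice} them, joining each incoming $P$ to the other outgoing $P$.
To do so, attach a copy of $I\times I\times S^1$ along two opposite sides, with holonomy $h$ around $S^1$.
Its boundary consists of four copies of $R$, and its triangulation can be fixed once and for all.
So a splice costs $O(1)$.

Fix the number of times each edge is used.
A collection of closed walks with these multiplicities is a choice, at each vertex, of a bijection from
the incoming edge occurrences to the outgoing ones.
A splice changes one bijection by a transposition.
So any two such collections of total length $g$ are related by at most $g$ splices.

The multiplicities form a nonnegative integer circulation.
Choose a simple directed cycle in its support, subtract the largest possible multiple of that cycle, and repeat.
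Each round removes an edge from the support.
So the circulation is a sum $\sum q_iw_i$ of multiples of at most $K^3$ simple cycles, each of length at most $K$.
We conclude that $O(g)$ tetrahedra give a bordism from $(\Sigma_g,\rho)$ to the union, over $i$, of $q_i$ copies of $\mathcal N(w_i)$.

\medskip

The second step is the following lemma.

\begin{lem}\label{l-batch}
Let $w$ be a closed walk of length $\ell$.
The disjoint union of $K$ copies of $\mathcal N(w)$ has a filling with $O(K\ell)$ tetrahedra.
\end{lem}
\begin{proof}
We first make a block for the group $F\times F$.
Let $U_\Delta$, $U_1$ and $U_2$ be copies of $U$ with the fields given by
$\gamma\mapsto(\gamma,\gamma)$, $(\gamma,1)$ and $(1,\gamma)$.
Fix a triangulated pair of pants $Q$ with a $\z^2$-field whose boundary holonomies are $(1,1)$, $(1,0)$ and $(0,1)$,
trivialized at base points on the three circles.
For $f\in F$, let $Q(f)$ be its image under $(i,j)\mapsto(f^i,f^j)$.
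Then
\[
	U_\Delta\cup(-U_1)\cup(-U_2)\cup Q(h)\cup(-Q(h[a,b]))
\]
is a closed surface with an $F\times F$-field.

By the K\"unneth formula, $H_2(F\times F;\z)=H_1(F)\otimes H_1(F)$.
Every class in this group is represented by copies of $T$ with holonomies of the form $(x,1)$ and $(1,y)$.
So our surface, together with finitely many such tori, bounds a block $Y_0$.

Each edge of $w$ gives a homomorphism $F\to G$, and hence a $G\times G$-field on $Y_0$.
Glue these $\ell$ copies of $Y_0$ cyclically along the copies of $Q$.
The result is a 3-manifold $Y$ with $O(\ell)$ tetrahedra and a pair of $G$-fields $(E_1,E_2)$.
Write $\mathcal N(w)=(S,\rho)$.
The boundary of $Y$ consists of
\begin{itemize}
\item $S$, with the fields $(\rho,\rho)$;
\item $-S$, with the fields $(\rho,\text{trivial})$;
\item $-S$, with the fields $(\text{trivial},\rho)$;
\item $O(\ell)$ tori, on which $E_1$ is pulled back from the first circle and $E_2$ from the second.
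\end{itemize}

Let $\widetilde Y$ be the total space of $E_1$.
It is a $K$-fold cover of $Y$, so it has $O(K\ell)$ tetrahedra.
Give it the $G$-field pulled back from $E_2$.

Over the first boundary component we see the total space $\widetilde S$ of $\rho$.
The field there is trivial, because a principal bundle becomes trivial when pulled back to its own total space.
Over the second we see $-\widetilde S$, with the same triangulation and again with the trivial field.
Glue these two pieces of $\bd\widetilde Y$ together.

Over each torus we see a product $\widetilde C\times S^1$, where $\widetilde C$ is a union of circles with $3K$ edges in all.
The field is pulled back from the second factor.
Cone off each circle of $\widetilde C$ and take the product with $S^1$.
This fills the torus components, and their fields, with $O(K)$ tetrahedra for each original torus.

The remaining boundary lies over the third component, and it is $K$ copies of $(-S,\rho)$.
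Reversing orientation gives the required filling.
\end{proof}

\medskip

For the last step, write $q_i=Kq_i'+r_i$ with $0\le r_i<K$.
Apply Lemma \ref{l-batch} to $w_i$ exactly $q_i'$ times.
The total length of the necklaces filled in this way is at most $g$, so the total cost is $O(g)$.

The remaining necklaces have total length at most $K^3\cdot K\cdot K$, so they have $O(K^5)$ triangles.
Their union is bordant to $(\Sigma_g,\rho)$, and therefore it bounds.
By Proposition \ref{p-poly} it has a filling with $O(K^5\log 2K)=O(K^6)$ tetrahedra.
This proves Theorem \ref{t-gen}.

\appendix

\section{Two general upper bounds}

This appendix gives two bounds which hold for arbitrary triangulations.
Neither is used in the proof of Theorem \ref{t-ab}.

\subsection{Changing the triangulation}

We use the following theorem of Disarlo and Parlier \cite{DP}.
Any two triangulations of a closed surface of genus $g$ with $v$ vertices are related, up to homeomorphism, by
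$O(g\log(g+1)+v\log(v+1))$ flips.

\begin{prop}\label{p-flip}
Let $S$ be a connected closed surface of genus $g\ge1$ with $N$ triangles.
Then $S\times I$ has a triangulation with $O(N\log N)$ tetrahedra whose ends are $S$ and $\Sigma_g$.
\end{prop}
\begin{proof}
We have $g=O(N)$.
After $O(N)$ stellar subdivisions of triangles, $S$ and $\Sigma_g$ have the same number of vertices, and this number is $O(N)$.
The two surfaces are then related by $O(N\log N)$ flips.
Each subdivision or flip is realized by layering one tetrahedron onto a collar.
\end{proof}

Every field extends over a product, and $\Sigma_g$ with the trivial field costs $O(g)$.
A sphere can be filled by a cone.
So any closed surface with $N$ triangles and the trivial field has cost $O(N\log N)$.

\subsection{A polynomial bound}

\begin{prop}\label{p-poly}
Let $|G|=K$, and let $S$ be a closed surface with $N$ triangles and a $G$-field $\rho$ which bounds.
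Put $J=N+K^4$.
Then $\cost(S,\rho)=O(J\log J)$.
\end{prop}
\begin{proof}
Using a collar, replace $S$ by its barycentric subdivision, so that the vertices of the triangles are compatibly ordered.
Trivialize $\rho$ at the vertices.
Each triangle now determines a simplex $[a|b]$ of the unnormalized bar complex of $G$.
The signed sum of these simplices is a cycle $z$ with $\|z\|_1=O(N)$.

By hypothesis $z=\bd c$ for some integral chain $c$.
There are $K^3$ simplices of dimension 3, so reducing coefficients modulo $K$ gives $c=c_0+Kc_1$ with $\|c_0\|_1\le K^4$.
The cycle $z'=\bd c_1$ satisfies $Kz'=z-\bd c_0$, so $K\|z'\|_1=O(J)$.

Define $H[a|b]=\sum_{x\in G}[a|b|x]$ and $s[a]=\sum_{x\in G}[a|x]$.
From
\[
	\bd[a|b|x]=[b|x]-[ab|x]+[a|bx]-[a|b]
\]
we get $\bd H=s\bd-K$ on 2-chains.
Hence $Kz'=-\bd Hz'$, and $z$ is the boundary of the chain $c_0-Hz'$, whose norm is $O(J)$.

Take one ordered tetrahedron for each term of this chain, counted with multiplicity.
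Consider the faces of these tetrahedra together with the triangles at the inner end of a collar on $S$.
They can be paired so that paired faces represent the same bar simplex with opposite signs.
Glue each pair by the order-preserving map.
The result is an oriented complex with $O(J)$ tetrahedra and boundary $S$, and the edge labels define a $G$-field on it extending $\rho$.

No edge is identified with itself in reverse.
So the complex is a manifold away from the vertices which do not lie on $S$, and the links of those vertices are closed oriented surfaces.
Truncate the tetrahedra at these vertices and retriangulate, leaving $S$ unchanged.
This gives a manifold with $O(J)$ tetrahedra whose boundary consists of $S$ and the links.

The field is trivial on each link, since it extends over the cone.
The links have $O(J)$ triangles in all.
By the remark after Proposition \ref{p-flip}, they can be filled with $O(J\log J)$ tetrahedra.
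\end{proof}

\end{document}
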